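\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage,times,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\rppp}{\mathcal R^{\mathrm{PPP}}}
\newcommand{\ropt}{\mathcal R^{\mathrm{OPT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{How good is pay-per-play against every other way to sell an app?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a consumer who gets a fixed private value from each use of a product until, at a random time, he loses interest. Chawla, Devanur, Karlin and Sivan showed that if higher values go with longer expected use, then pay-per-play (PPP) pricing matches or beats buy-it-now pricing in revenue, welfare and buyer utility. We compare PPP with \emph{all} mechanisms, assuming that higher values go with lower hazard rates of losing interest. For memoryless lifetimes the two assumptions coincide.

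Our main result is that an explicit non-decreasing list of per-use prices earns at least $0.53$ of the revenue that any randomized dynamic mechanism earns from a risk neutral buyer. This holds for every value distribution, even if the buyer facing the price list is infinitely risk averse. The constant cannot be raised to $0.66$. If the welfare loss must be at most $\eps$ times the mechanism's revenue, the best guarantee is $\Theta(\eps\log(1/\eps))$. Against any single nonlinear tariff, non-decreasing prices lose nothing in revenue, welfare or buyer utility, and this property characterizes the hazard rate assumption. If only expected lifetimes are ordered, no constant guarantee is possible.
\end{abstract}

\section{Introduction}

Someone who starts using an app may know what one session is worth to him without knowing how many sessions he will want. The \emph{binary value model} of Chawla, Devanur, Karlin and Sivan~\cite{CDKS14} describes such a consumer. Each of his first $T$ uses is worth $V_0$, and later uses are worth nothing. He knows $V_0$ from the start, but learns $T$ only by reaching it. The seller knows only the joint distribution of the two.

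The first result of~\cite{CDKS14} (Theorem~3.1 there), which its authors single out as their strongest, compares two ways of selling to this consumer. A buy-it-now (BIN) scheme charges once for unlimited use, and a pay-per-play (PPP) scheme charges for each use. If $\E[T\mid V_0]$ is non-decreasing, then some constant price PPP scheme obtains at least the revenue, the welfare and the buyer utility of the optimal BIN scheme. This is so even if the PPP buyer is infinitely risk averse and the BIN buyer is risk neutral.

BIN is only one competitor, however. The seller could offer a free trial, a rent-to-own plan, or a menu of long-term contracts with entrance fees, allowances and lotteries. Such a menu can screen the buyer both by his value and by how long he expects to stay. Among the questions left open in~\cite{CDKS14} are what the optimal mechanism is, whether per-use prices should change over time, and what happens when several schemes are offered together.

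We study these questions in the binary value model. We assume that a consumer with a higher value is, at every step, no more likely to lose interest, and we call this the \emph{hazard rate order}. When lifetimes are geometric, so that the value is a time-homogeneous Markov chain, this is exactly the assumption of~\cite{CDKS14}. In general it is stronger, and we show that a stronger assumption is needed. Our schemes are \emph{rising}: the price per use never goes down. A buyer facing such prices takes no risk, since he simply buys while his current value covers the current price. Our results are as follows.

\begin{itemize}
\item {\bf PPP versus all tariffs.} Every nonlinear tariff is matched or beaten by a rising scheme in revenue, welfare and buyer utility simultaneously. This holds for all value distributions if and only if the hazard rate order holds. It follows that the optimal PPP scheme charges, for the $t$th use, the monopoly price of the buyers who are still interested. Its revenue is
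\begin{equation}\label{eq:rppp}
\rppp=\sum_{t\ge1}\ \max_{p}\ p\cdot\Prb[V_0\ge p,\ T\ge t].
\end{equation}
(Theorem~\ref{thm:tariff} and Corollary~\ref{cor:opt})

\item {\bf PPP versus all mechanisms.} Our main result is that
\[
\rppp\ \ge\ 0.53\,\ropt ,
\]
where $\ropt$ is the optimal revenue of a randomized dynamic mechanism with a risk neutral buyer. No regularity is required of the value distribution, and the horizon may be unbounded. In fact, for any mechanism there is a lottery over rising schemes under which \emph{each} type pays at least $0.53$ of what he paid before and receives at least $2/3$ of the value. One can also keep $0.53$ of the revenue without reducing expected buyer utility. (Theorem~\ref{thm:main} and Corollary~\ref{cor:main})

\item {\bf Some loss is unavoidable.} One might hope that PPP is optimal among all mechanisms. This is false: there are instances with $\rppp<0.66\,\ropt$. Moreover, if the welfare loss must be at most $\eps$ times the revenue of the mechanism, then the fraction of that revenue which PPP can guarantee is $\Theta(\eps\log(1/\eps))$ as $\eps\to0$. (Theorems~\ref{thm:main} and~\ref{thm:lower})

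\item {\bf Ordered means are not enough.} Under the assumption of~\cite{CDKS14} alone, with $n$ types, a single tariff can earn $\Omega(n)$ times the revenue of any PPP scheme with an infinitely risk averse buyer. (Theorem~\ref{thm:means})
\end{itemize}
We do not determine the worst-case value of $\rppp/\ropt$ exactly. Our results place it between $0.53$ and $0.66$.

\paragraph{Related Work.}
The closest work is~\cite{CDKS14}. We take two ideas from its proof: charge the value of the marginal buyer, and then lower prices to return the extra revenue to the buyers. The main result of the published version~\cite{CDKS22} is a constant factor guarantee for a free trial followed by a fixed price when values evolve as a martingale, which is a different process from the one considered here.

Our benchmark is a sequential screening problem in the sense of Courty and Li~\cite{CL00}. See~\cite{Bat05,PST14} for the general theory and~\cite{BW25} for a multi-unit model with uncertain demand. That literature mostly solves for the optimal contract under conditions that make local incentive constraints sufficient, and Battaglini and Lamba~\cite{BL19} show how restrictive such conditions are. Our bound uses downward constraints between distant types. Non-local downward constraints are also central to Yang's work on costly screening~\cite{Yang21}.

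Pricing each successive unit as a separate market, as in~\eqref{eq:rppp}, is the demand profile method of Wilson~\cite{Wil93}. For buyers who know all their values in advance, Bergemann et al.~\cite{BBHS21} give conditions under which upgrade pricing is optimal, and Devanur et al.~\cite{DHP20} study a buyer who knows both his value per unit and his demand. For general correlated values, separate prices guarantee no positive fraction of the optimal revenue~\cite{HN19}.

\section{Model \& Preliminaries}\label{sec:model}

\paragraph{Basic setup.}
There is one buyer, and the seller has no costs. The buyer's \emph{type} $V_0$ is drawn from a distribution $F$ on a Borel set $\Theta\subseteq(0,1]$. His \emph{lifetime} $T$ is a positive integer. The $t$th use is worth $V_0$ if $t\le T$ and $0$ otherwise, and right after it he learns whether $T>t$. Write
\[
S_v(t)=\Prb[T\ge t\mid V_0=v],\qquad \tau_v=\sup\{t:S_v(t)>0\},\qquad m(v)=\sum_{t\ge1} S_v(t).
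\]
We assume that $\E[T]$ and every $m(v)$ are finite. We view a sequence such as $S_v$ as a function on $(0,\infty)$ that is constant on each interval $(t-1,t]$, and we put $M_v(s)=\int_0^sS_v$. Thus $M_v$ is a continuous increasing bijection from $[0,\tau_v]$ to $[0,m(v)]$.

For any way of selling, $W(v)$ denotes the expected value that type $v$ receives, $P(v)$ his expected payment, and $U(v)=W(v)-P(v)$ his utility. Their averages over $F$ are the welfare $\W$, the revenue $\R$ and the buyer utility $\U$. Primes denote the same quantities for the scheme we construct. Responses are taken to be measurable in the type, and an indifferent buyer buys.

\paragraph{The hazard rate order.}
Our assumption is that
\begin{equation}\tag{H}\label{H}
S_w(t+1)\,S_v(t)\ \ge\ S_v(t+1)\,S_w(t)\qquad\text{for all types $v<w$ and all $t\ge1$.}
\end{equation}
Since $S_v(1)=S_w(1)=1$, the ratio $S_w/S_v$ is then non-decreasing and at least $1$ on $(0,\tau_v]$. In particular $\tau_v\le\tau_w$ and $m(v)\le m(w)$. We use two standard consequences of this order (see~\cite{SS07} for background).

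\begin{lemma}\label{lem:tilt}
Assume \eqref{H}, and let $v\le w$ be types.
\begin{enumerate}
\item[(a)] Let $f,g\ge0$ vanish beyond $\tau_v$. If $\int_n^\infty fS_v\le\int_n^\infty gS_v$ for all integers $n\ge0$, then $\int_0^\infty fS_w\le\int_0^\infty gS_w$.
\item[(b)] Let $s,s_0,s_1\in[0,\tau_v]$ and $\theta\in[0,1]$. If $M_v(s)\le(1-\theta)M_v(s_0)+\theta M_v(s_1)$, then the same inequality holds for $M_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $(0,\tau_v]$ the ratio $S_w/S_v$ is a non-negative combination of the indicators $\one_{(n,\infty)}$, which gives (a). The slope of $M_w\circ M_v^{-1}$ is this ratio, so that function is convex and increasing, which gives (b).
\end{proof}

\paragraph{Tariffs and rising schemes.}
A \emph{tariff} is an arbitrary list of prices $y_t\in[0,\infty]$ for the successive uses. Examples are BIN (where $y_t=0$ for $t\ge2$), a free trial followed by BIN, rent-to-own, and packs of uses. Facing a tariff, type $v$ picks a limit $L_v\le\tau_v$ and buys $\min(T,L_v)$ uses. All we assume about this choice is that he never continues when his expected future utility is negative:
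\begin{equation}\label{eq:rational}
\sum_{n<t\le L_v}S_v(t)\,y_t\ \le\ v\sum_{n<t\le L_v}S_v(t)\qquad\text{for all integers }n\ge0.
\end{equation}
This is true of a risk neutral buyer. It is also true of an \emph{infinitely risk averse} buyer~\cite{CDKS14}, who insists on non-negative future utility with probability one.

A \emph{rising scheme} is a tariff with prices $p_1\le p_2\le\cdots$. Whatever his attitude to risk, a buyer of type $v$ who is still interested buys the $t$th use exactly when $p_t\le v$. In a \emph{lottery over rising schemes}, the whole price list is drawn and announced at the start.

\paragraph{General mechanisms.}
A \emph{mechanism} is any protocol, possibly randomized, by which the seller commits to exchange messages and money with the buyer and to grant uses. It observes neither $V_0$ nor $T$. We evaluate it with a risk neutral buyer, each type of whom plays an optimal strategy and has finite utility $U(v)\ge0$. The buyer may sign binding contracts and may end up with a loss. We let $\ropt$ be the supremum of the revenue over all mechanisms.

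We assume that there are \emph{no subsidies}: a strategy that ignores $T$ cannot have a negative expected total payment. This does not affect $\ropt$. Indeed, if the infimum of these payments is $-b<0$, then every type has utility at least $b$, and the seller can add an entrance fee of $b$.

\paragraph{Returning revenue to the buyer.}
The next lemma is the price-lowering step of~\cite{CDKS14}, applied to a whole price list.

\begin{lemma}\label{lem:scale}
Suppose that a rising scheme, or a lottery over them, has revenue at least $R\ge0$. Then its prices can be lowered so that they remain rising, the revenue is exactly $R$, and no type receives less value.
\end{lemma}
\begin{proof}
Cap all prices at $2$, which changes no decision, and multiply them by $\lambda\in[0,1]$. No type receives less value. The revenue is $\lambda g(\lambda)$, where $g(\lambda)=\E\sum_tS_{V_0}(t)\,p_t\one\{\lambda p_t\le V_0\}$ is bounded, non-increasing and left-continuous. Let $\lambda^*=\inf\{\lambda:\lambda g(\lambda)\ge R\}$. Monotonicity gives $\lambda^*g(\lambda^*)\ge R$. The reverse inequality follows from left-continuity if $\lambda^*>0$, and is trivial otherwise.
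\end{proof}

\section{Rising prices dominate every tariff}\label{sec:tariff}

We start with the competitors against which nothing is lost. The idea is to price each use at the lowest type who reaches it under the tariff.

\begin{theorem}\label{thm:tariff}
Assume \eqref{H}. For every $F$, every tariff and every response satisfying \eqref{eq:rational}, some rising scheme has $\R'\ge\R$, $\W'\ge\W$ and $\U'\ge\U$. Conversely, if \eqref{H} fails, then this conclusion fails for some two-point distribution $F$ and some tariff with a risk neutral buyer.
\end{theorem}
\begin{proof}
Let $p_t=\inf\{v\in\Theta:L_v\ge t\}$, with $\inf\emptyset=\infty$. These prices are rising. Fix a type $w$, and let $J=\{t:L_v\ge t\text{ for some type }v\le w\}$. We have $p_t\le w$ on $J$, and $J$ contains every $t\le L_w$. Hence $W'(w)\ge W(w)$.

Next take finitely many types $v_1<\dots<v_h=w$, and let $n_0=0$ and $n_i=\max_{j\le i}L_{v_j}$. Each interval $(n_{i-1},n_i]$ is empty or ends at $L_{v_i}$. By \eqref{eq:rational} for type $v_i$ and Lemma~\ref{lem:tilt}(a),
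\[
\sum_{n_{i-1}<t\le n_i}S_w(t)\,y_t\ \le\ v_i\sum_{n_{i-1}<t\le n_i}S_w(t).
\]
Summing over $i$, and using $L_w\le n_h$ and $y_t\ge0$, we get
\[
P(w)\ \le\ \sum_{t\in J}S_w(t)\,\min\bigl(\{w\}\cup\{v_i:L_{v_i}\ge t\}\bigr).
\]
Choose an increasing sequence of finite sets of types along which this minimum tends to $p_t$ for every $t\in J$. Dominated convergence gives $P(w)\le\sum_{t\in J}S_w(t)p_t\le P'(w)$. So the scheme has at least the welfare and the revenue of the tariff. By Lemma~\ref{lem:scale} we can make its revenue exactly $\R$, and then $\U'=\W'-\R\ge\U$.

For the converse, suppose that \eqref{H} fails at $v<w$ and $t$, so that $S_v(t+1)>0$. Let $F$ be uniform on $\{v,w\}$. The rising scheme that charges $v$ up to use $\tau_v$ and $w$ afterwards has maximum welfare, and no rising scheme with maximum welfare earns more. Raise its $t$th price by $\eta/S_v(t)$ and lower the next price by $\eta/S_v(t+1)$, where $\eta>0$ is small enough that both stay in $[0,w]$. Buying throughout his lifetime remains optimal for both types of risk neutral buyer. Type $v$ pays the same as before, and the payment of type $w$ grows by
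$\eta\bigl(\frac{S_w(t)}{S_v(t)}-\frac{S_w(t+1)}{S_v(t+1)}\bigr)>0$.
\end{proof}

\begin{corollary}\label{cor:opt}
Assume \eqref{H}. Let $q_t(p)=\Prb[V_0\ge p,\,T\ge t]$, and let $p_t^*$ be the least maximizer of $p\,q_t(p)$, or $\infty$ if $\Prb[T\ge t]=0$. These prices are rising, they earn the revenue $\rppp$ in \eqref{eq:rppp}, and no tariff earns more.
\end{corollary}
\begin{proof}
A rising scheme earns $\sum_tp_tq_t(p_t)\le\rppp$, so by Theorem~\ref{thm:tariff} no tariff earns more than $\rppp$. The least maximizers exist by upper semicontinuity, and it remains to show that they rise. Let $s<t$ with $\Prb[T\ge t]>0$, and let $p<p_s^*$. Integrating $S_w(t)S_v(s)\ge S_w(s)S_v(t)$ over $p\le v<p_s^*\le w$ gives $q_t(p_s^*)q_s(p)\ge q_s(p_s^*)q_t(p)$. If $q_t(p)=0$, then $p$ is not a maximizer at time $t$. Otherwise
\[
p_s^*\,q_t(p_s^*)\ \ge\ p_s^*\,q_s(p_s^*)\,\frac{q_t(p)}{q_s(p)}\ >\ p\,q_t(p),
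\]
and again it is not. Hence $p_t^*\ge p_s^*$.
\end{proof}

\begin{remark}
For BIN, the construction in Theorem~\ref{thm:tariff} gives the constant price of~\cite{CDKS14}. Their weaker assumption, that $m$ is non-decreasing, also suffices against any menu of two-part tariffs, such as BIN and a constant price offered side by side. Say that a purchasing type $v$ chooses the fee $a_v\ge0$ and the per-use price $y_v\ge0$. For purchasers $v\le w$,
\[
P(w)/m(w)\ \le\ y_v+a_v/m(w)\ \le\ y_v+a_v/m(v)\ \le\ v .
\]
So a constant price equal to the infimum of the purchasing types loses neither revenue nor welfare, and Lemma~\ref{lem:scale} takes care of buyer utility.
\end{remark}

\section{Rising prices approximate every mechanism}\label{sec:main}

Throughout this section we assume \eqref{H} and fix a mechanism.

\subsection{Every contract is at least as tempting as a free trial}

For each type $v$ define $0\le k_v\le K_v\le\tau_v$ by
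\[
v\,M_v(k_v)=U(v),\qquad v\,M_v(K_v)=W(v).
\]
These numbers need not be integers. They describe a simple contract that gives type $v$ the same value and payment as the mechanism does: a free trial of length $k_v$, followed by a price of $v$ per use until time $K_v$. We show that a higher type who imitates $v$ in the mechanism does at least as well as he would under this contract. We make no assumption that $K_v$ is monotone in $v$.

\begin{lemma}\label{lem:key}
For all types $v<w$,
\[
M_w(k_w)\ \ge\ \Bigl(1-\frac vw\Bigr)M_w(K_v)+\frac vw\,M_w(k_v).
\]
\end{lemma}
\begin{proof}
For $n$ in the support of type $v$'s lifetime, let $\sigma^n$ be the strategy ``act as type $v$ does when $T=n$''. For any other positive integer $n\le\tau_v$, let $\sigma^n=\sigma^{n'}$, where $n'$ is the next point of the support. Any buyer can follow $\sigma^n$, whatever his own type and lifetime. The strategies $\sigma^n$ with $n\ge t$ agree until the $t$th use is complete, so they give this use a common probability $x_t\in[0,1]$ of taking place. Let $\pi_n$ be the expected total payment under $\sigma^n$, let $\pi_0=0$, and put $y_t=\pi_t-\pi_{t-1}$. For $t>\tau_v$ put $x_t=y_t=0$.

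We claim that $y_t\ge0$. For $t=1$ this holds because there are no subsidies. Let $1\le n<\tau_v$. If $n$ is outside the support, then $\pi_{n+1}=\pi_n$. If $n$ is in the support, then type $v$ could follow $\sigma^{n+1}$ when $T=n$ and receive the same value, so optimality gives $\pi_{n+1}\ge\pi_n$. This proves the claim, and we have
\[
W(v)=v\sum_tS_v(t)\,x_t,\qquad P(v)=\sum_tS_v(t)\,y_t .
\]

For a positive integer $n\le\tau_v$, a buyer of any type $u$ can follow $\sigma^{\min(T,n)}$, because after $t$ uses he knows whether $\min(T,n)=t$. Hence
\begin{equation}\label{eq:mimic}
U(u)\ \ge\ \sum_{t\le n}S_u(t)\,(u\,x_t-y_t).
\end{equation}
This inequality extends trivially to all integers $n\ge0$. Taking $u=v$ shows that $\int_n^\infty(vx-y)S_v\ge0$. The same integral is at least $U(v)-vM_v(n)$, since $vx-y\le v$. Therefore
\[
\int_n^\infty(vx-y)\,S_v\ \ge\ \bigl(U(v)-vM_v(n)\bigr)^+=\int_n^\infty v\,\one_{(0,k_v]}\,S_v .
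\]
In the same way, $0\le x\le1$ gives
\[
\int_n^\infty x\,S_v\ \ge\ \bigl(M_v(K_v)-M_v(n)\bigr)^+=\int_n^\infty\one_{(0,K_v]}\,S_v .
\]
Add $w-v$ times the second inequality to the first. The result is the hypothesis of Lemma~\ref{lem:tilt}(a) for $f=y+v\one_{(0,k_v]}+(w-v)\one_{(0,K_v]}$ and $g=wx$. So $\sum_tS_w(t)y_t$ is finite, and
\[
\sum_tS_w(t)\,(w\,x_t-y_t)\ \ge\ (w-v)\,M_w(K_v)+v\,M_w(k_v).
\]
By \eqref{eq:mimic} with $u=w$ and $n\to\infty$, the left side is at most $U(w)=wM_w(k_w)$.
\end{proof}

\subsection{One price list collects a constant fraction from every type}

In the simple contract, type $v$ makes all of his payments during $(k_v,K_v]$. Following Section~\ref{sec:tariff}, we might price each use at the lowest type who reaches it. Against a menu this can lose almost all of the revenue, by Theorem~\ref{thm:lower}(b) below. Instead we first discard the last $\eps$ fraction of each type's paying interval, measured by his own expected usage.

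\begin{theorem}\label{thm:main}
Assume \eqref{H}. For every mechanism and every $\eps\in(0,1)$ there is a lottery over rising schemes under which every type $w$ has
\[
W'(w)\ \ge\ W(w)-\eps P(w)\qquad\text{and}\qquad P'(w)\ \ge\ \rho\,P(w).
\]
For $\eps=1/3$ we can take $\rho=0.53$. For every $\eps$ we can take $\rho=(1-\eps)\bigl(1-(\eps/e)^\eps\bigr)$, which is $(1-o(1))\,\eps\ln(1/\eps)$ as $\eps\to0$.
\end{theorem}

The constants come from the following calculation.

\begin{lemma}\label{lem:calc}
For $\eps,\beta\in(0,1)$ and $0<u<\beta$, let
\[
\Phi(u)=\int_{\eps u}^{u}\frac{1-\eps u/z}{1-z}\,dz+\int_u^\beta\frac{(1-\eps/z)^+}{1-z}\,dz .
\]
If $\beta=1-(\eps/e)^\eps$, or if $(\eps,\beta)=(1/3,\,0.795)$, then $\Phi(u)\le\eps\ln(e/\eps)$ for all $u$.
\end{lemma}
\begin{proof}
In the first case $\Phi(u)\le\int_0^\beta dz/(1-z)=\eps\ln(e/\eps)$.

In the second case $\Phi$ is increasing on $(0,1/3]$, since there the second integral is constant and the first equals $\int_\eps^1\frac{u(1-\eps/s)}{1-us}\,ds$. On $[1/3,\beta)$,
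\[
\Phi'(u)=\frac13\Bigl(\frac1u-\ln\frac{3-u}{1-u}\Bigr),
\]
which is decreasing. We have $\Phi'(1/2)=(2-\ln5)/3>0$ and $\Phi'(3/5)=(5/3-\ln6)/3\in(-0.05,0)$. So the maximum is attained in $[1/2,3/5]$, and by concavity it is at most $\Phi(3/5)+0.005$. Finally,
\[
\Phi(3/5)=\tfrac45\ln2-\tfrac15\ln3+\tfrac23\ln\tfrac{80}{41}-\tfrac13\ln\tfrac{53}{40}<0.687,
\]
whereas $(1+\ln3)/3>0.699$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta$ be as in Lemma~\ref{lem:calc}. We prove the theorem with $\rho=(1-\eps)\beta$.

\medskip\noindent{\bf The prices.}
Define $c_v\in[k_v,K_v]$ by
\begin{equation}\label{eq:c}
M_v(c_v)=(1-\eps)M_v(K_v)+\eps M_v(k_v),
\end{equation}
and for real $s>0$ let $p(s)=\inf\{v\in\Theta:c_v\ge s\}$. This function is non-decreasing. Draw $\xi$ uniformly from $[0,1)$ and charge $p(t-\xi)$ for the $t$th use. Since $p(s)\le w$ for $s\le c_w$, averaging over $\xi$ gives
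\[
W'(w)\ge wM_w(c_w)=W(w)-\eps P(w),\qquad P'(w)\ge\int_0^{c_w}p(s)\,S_w(s)\,ds .
\]
The first inequality is the claim about welfare.

\medskip\noindent{\bf The payment of a fixed type.}
Fix $w$, and change the unit of money so that $w=1$. Let $N(s)=M_w(s)-M_w(k_w)$. This function is continuous and non-decreasing on $[0,\infty]$, and $N(c_w)=(1-\eps)P(w)$. For $z>0$ put
\[
\bar c(z)=\sup\{c_v:v\in\Theta,\ v<z\},\qquad G(z)=N(\bar c(z)),
\]
where $\sup\emptyset=0$. If $s>\bar c(z)$, then $p(s)\ge z$. Therefore
\[
P'(w)\ \ge\ \int_0^\beta\!\!\int_0^{c_w}\one\{p(s)\ge z\}\,S_w(s)\,ds\,dz
\ \ge\ \int_0^\beta\bigl(N(c_w)-G(z)\bigr)\,dz
\ =\ \rho P(w)-\int_0^\beta G .
\]
It remains to prove that $\int_0^\beta G\le0$. This is clear if there is no type below $\beta$, so assume that there is one.

For a type $v<\beta$ put $b_v=-N(k_v)$. Lemma~\ref{lem:key} says that $(1-v)N(K_v)\le vb_v$. As $N(K_v)\ge-b_v$, it follows that $b_v\ge0$. Let $B=\sup\{vb_v:v\in\Theta,\ v<\beta\}$, which lies in $[0,U(w)]$. Then
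\begin{equation}\label{eq:K}
N(K_v)\ \le\ \frac{v\,b_v}{1-v}\ \le\ \frac B{1-z}\qquad\text{for all types }v<z\le\beta .
\end{equation}

\medskip\noindent{\bf A first bound on $G$.}
By \eqref{eq:c}, Lemma~\ref{lem:tilt}(b) and \eqref{eq:K}, every type $v<\beta$ has
\[
N(c_v)\ \le\ (1-\eps)N(K_v)-\eps b_v\ \le\ v\,b_v\cdot\frac{1-\eps/v}{1-v}.
\]
Also $N(0)\le0$. Hence
\begin{equation}\label{eq:G1}
G(z)\ \le\ B\,\frac{(1-\eps/z)^+}{1-z}\qquad(0<z\le\beta).
\end{equation}

\medskip\noindent{\bf A second bound, through an intermediate type.}
Fix a type $u<\beta$. For $0<z\le u$ let $\theta=\theta(z)=\min(1,\eps u/z)$. Every type $v<z$ has $\theta v/u\le\eps$. Using in turn \eqref{eq:c} with Lemma~\ref{lem:tilt}(b), then $k_v\le K_v$, and then Lemma~\ref{lem:key} for the pair $v<u$, we get
\begin{align*}
M_u(c_v)&\le(1-\eps)M_u(K_v)+\eps M_u(k_v)\\
&\le\Bigl(1-\frac{\theta v}u\Bigr)M_u(K_v)+\frac{\theta v}u\,M_u(k_v)\\
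&\le(1-\theta)M_u(K_v)+\theta M_u(k_u).
\end{align*}
The points $c_v$, $K_v$ and $k_u$ lie in $[0,\tau_u]$. So Lemma~\ref{lem:tilt}(b) for the pair $u<w$ gives $N(c_v)\le(1-\theta)N(K_v)-\theta b_u$. Also $N(0)\le-b_u\le-\theta b_u$. With \eqref{eq:K} this yields
\begin{equation}\label{eq:G2}
G(z)\ \le\ B\,\frac{1-\theta(z)}{1-z}-\theta(z)\,b_u\qquad(0<z\le u).
\end{equation}

\medskip\noindent{\bf Combining the bounds.}
Integrate \eqref{eq:G2} over $(0,u]$ and \eqref{eq:G1} over $(u,\beta]$. Since $\int_0^u\theta(z)\,dz=u\,\eps\ln(e/\eps)$, Lemma~\ref{lem:calc} gives
\[
\int_0^\beta G\ \le\ B\,\Phi(u)-u\,b_u\,\eps\ln(e/\eps)\ \le\ (B-u\,b_u)\,\eps\ln(e/\eps).
\]
This holds for every type $u<\beta$, and $ub_u$ can be made arbitrarily close to $B$. Hence $\int_0^\beta G\le0$.
\end{proof}

\begin{corollary}\label{cor:main}
Assume \eqref{H}. For every $F$, the deterministic prices of Corollary~\ref{cor:opt} earn $\rppp\ge0.53\,\ropt$. Moreover, for every mechanism there is a lottery over rising schemes with
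\[
\R'=0.53\,\R,\qquad\W'\ge\W-\R/3\ge\tfrac23\W,\qquad\U'\ge\U .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=1/3$. No lottery over rising schemes earns more than $\rppp$, which gives the first claim. For the second, use Lemma~\ref{lem:scale} to make the revenue exactly $0.53\,\R$. Then $\U'\ge\W-\R/3-0.53\,\R\ge\W-\R=\U$.
\end{proof}

\section{The limits of pay-per-play}\label{sec:lower}

\subsection{Menus of free trials can beat every price list}

The simple contracts of Section~\ref{sec:main} also supply our hard instances. Entrance fees keep each type away from the contracts meant for higher types.

\begin{theorem}\label{thm:lower}
\mbox{}
\begin{enumerate}
\item[(a)] There is an instance satisfying \eqref{H} in which $\rppp<0.66\,\ropt$.
\item[(b)] For every $\eps\in(0,1)$ there are an instance satisfying \eqref{H} and a mechanism with $\R>0$ such that every lottery over rising schemes with $\W'\ge\W-\eps\R$ has $\R'\le4\eps\lceil\log_2(2/\eps)\rceil\,\R$.
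\end{enumerate}
\end{theorem}
\begin{proof}
{\bf The instance.}
Fix $\gamma\in(0,1)$, $r>1$ and integers $1\le A<D\le n$, and put $a=\gamma^A$ and $\ell=\gamma^D$. Let $\Gamma$ be a large integer. Below, $o(1)$ refers to $\Gamma\to\infty$ with the other parameters fixed.

Divide the uses into consecutive blocks $h=1,\dots,n+D-1$, where block $h$ has $\Gamma^h$ uses. Type $i\in\{1,\dots,n\}$ has value $v_i=r^{i-n}$. His survival probability is $1$ on the blocks before block $i$, is $(\gamma/\Gamma)^j$ on block $i+j$ for $0\le j<D$, and is $0$ afterwards. He can lose interest only at the end of a block, and his hazard rate there is non-increasing in $i$. So \eqref{H} holds.

Give type $i$ the weight $(1-\gamma)/(\Gamma^iv_i)$, and let $F$ be proportional to these weights. We multiply all values and payments of a type by his weight and omit the normalizing constant. The expected value of block $i+j$ to type $i$ is then $(1-\gamma)\gamma^j$ for $0\le j<D$. All earlier blocks together are worth $o(1)$ to him.

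\medskip\noindent{\bf The mechanism.}
The buyer may choose one of $n$ contracts. Contract $i$ has an entrance fee of $\Gamma^{i-1/2}$. It gives the blocks before block $i+A$ for free, charges $v_i$ per use in blocks $i+A,\dots,i+D-1$, and allows no later use.

For large $\Gamma$, the fee of any contract above $i$ exceeds the total expected value of type $i$. Contract $i-d$ gives him utility $o(1)$ if $d\ge D$. If $0\le d<D$ and $X=\gamma^{-d}$, it gives him
\[
1-\ell X-r^{-d}\bigl(\min(1,aX)-\ell X\bigr)+o(1).
\]
For $d=0$ this is $1-a+o(1)$, which is positive. So for large $\Gamma$ every type chooses his own contract, provided that
\begin{equation}\label{eq:ic}
\ell X+r^{-d}\bigl(\min(1,aX)-\ell X\bigr)>a\qquad\text{for }1\le d<D .
\end{equation}
The mechanism then has maximum welfare, and its revenue is $\R=n(a-\ell)+o(1)$.

\medskip\noindent{\bf Rising schemes.}
Suppose that block $h$ is sold at a single price $p$. Let $j$ be the largest element of $\{0,\dots,D-1\}$ with $p\le r^{h-j-n}$, or $-1$ if there is none. Types above $h$ pay $o(1)$ for this block. For $0\le j'<D$, type $h-j'$ buys it only if $j'\le j$, and then pays at most an $r^{j'-j}$ fraction of its value to him. So the block earns at most
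\begin{equation}\label{eq:block}
(1-\gamma)\sum_{j'=0}^{j}\gamma^{j'}r^{j'-j}+o(1).
\end{equation}
If $D\le h\le n$, the welfare lost in this block is at least $\gamma^{j+1}-\ell$. If prices vary within a block, or are random, then the revenue and the loss are averages of those for single prices.

\medskip\noindent{\bf Part (a).}
Take $a=0.76$, a large $A$, $\gamma=a^{1/A}$ and $r=\gamma^{-2}$. Let $D$ be the largest integer with $\gamma^D\ge a/2$. As $X>1$, the left side of \eqref{eq:ic} is at least
\[
\frac a2\Bigl(X-\frac1X\Bigr)+\min\Bigl(\frac1{X^2},\frac aX\Bigr).
\]
If the minimum is $a/X$, this equals $\frac a2(X+1/X)>a$. Otherwise we need $X^2-X^3/2+X/2<1/a$. On $X>0$ this cubic is largest at $X=(2+\sqrt7)/3$, where it equals $(17+7\sqrt7)/27<1.3156<1/a$. So \eqref{eq:ic} holds.

The main term of \eqref{eq:block} equals $\gamma^j(1-\gamma^{j+1})\le1/(4\gamma)$. Thus $\rppp\le(n+D-1)/(4\gamma)+o(1)$. Let $\Gamma$, then $n$, then $A$ tend to infinity, so that $\gamma\to1$ and $\ell\to a/2$. Our upper bound on $\rppp/\R$ tends to $1/(2a)<0.658$.

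\medskip\noindent{\bf Part (b).}
Take $\gamma=1/2$, $r=2$, $A=\lceil\log_2(2/\eps)\rceil$ and $D=2A$, so that $a\le\eps/2$ and $\ell=a^2$. The left side of \eqref{eq:ic} is $a^2(X-1)+\min(1/X,a)$. This exceeds $a$, because $X>1$ and $a^2X+1/X-a^2\ge2a-a^2>a$.

The main term of \eqref{eq:block} is now $(j+1)2^{-(j+1)}$, which is at most $1$ and at most $D\gamma^{j+1}$. Fewer than $2D$ blocks lie outside the range $D\le h\le n$. Summing over the blocks gives
\[
\R'\ \le\ D\,(\W-\W'+n\ell)+2D+o(1).
\]
We have $\W-\W'\le\eps\R$ and $\ell/(a-\ell)=a/(1-a)<\eps$. Taking $n$ large and then $\Gamma$ large, we get $\R'\le2D\eps\R$, as claimed.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:tariff}, both bounds also apply to tariffs that are not rising. Part (b) shows that the order $\eps\log(1/\eps)$ in Theorem~\ref{thm:main} is best possible. In particular, a price list that must match the welfare of an arbitrary mechanism cannot guarantee any positive fraction of its revenue.
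\end{remark}

\subsection{Ordered expected lifetimes are not enough}

\begin{theorem}\label{thm:means}
For every $n$ there is an instance with $n$ types, all with $m(v)=2$, in which some tariff with a risk neutral buyer earns at least $3n/40$ times the revenue of any PPP price list with an infinitely risk averse buyer.
\end{theorem}
\begin{proof}
Type $i\in\{1,\dots,n\}$ has value $v_i=2^{-i}$ and weight $2^i$, and we again omit the normalizing constant. His survival probabilities are $S_i(1)=1$ and $S_i(t)=\eta_i(1-\eta_i)^{t-2}$ for $t\ge2$, so his mean lifetime is $2$. Starting from $t_0=1$, let $\eta_i=v_i/(4t_{i-1})$ and choose $t_i>t_{i-1}$ with $\sum_{t>t_i}S_i(t)\le v_i/4$. We also have $\sum_{2\le t\le t_{i-1}}S_i(t)\le v_i/4$. So the sum of $S_i$ over the block $(t_{i-1},t_i]$ is at least $3/4$.

Consider the tariff that charges $v_i/2$ on the $i$th block, for each $i$, and nothing elsewhere. Reaching his own block costs type $i$ at most $v_i/16$ in expectation, and the block gives him expected utility at least $3v_i/8$. A risk neutral buyer therefore goes through it, and pays at least $3v_i/8$. The weighted revenue is at least $3n/8$.

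Now take any price list and an infinitely risk averse buyer. He may lose interest after any use, so he never pays more than his value for a use. The first use earns at most $2$. Let $j$ be the largest index such that all prices up to time $t_{j-1}+1$ are at most $v_j$, or $0$ if there is none. We bound the weighted payments for the uses after the first. A type $i>j$ stops by time $t_{i-1}$ and contributes at most $v_i/4$. Type $j$ contributes at most $1$. A type $i<j$ faces prices of at most $v_j$ up to time $t_i$, and contributes at most $2^{i-j}+v_i/4$. The total revenue is less than $5$.
\end{proof}

\begin{remark}
The order $n$ is tight. A constant price equal to the value of one type extracts all of that type's value, so the best constant price earns at least $1/n$ of the maximum welfare.
\end{remark}

\section{Conclusions}

When consumers with higher values are slower to lose interest, a seller who charges the monopoly price for each successive use exposes the buyer to no risk, does as well as with any other tariff, and earns more than half of what any dynamic mechanism could earn. Menus of contracts can nevertheless earn over fifty percent more than this price list.

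Several questions remain. (1) What is the exact worst-case value of $\rppp/\ropt$ under the hazard rate order? (2) Our hard instances have hazard rates that vary sharply over time. How small can the ratio be when lifetimes are geometric? (3) Does a constant guarantee survive if the buyer starts with private information about his lifetime beyond what his value reveals?

\end{document}
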